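# Superposition beyond elliptic functions in nonlinear wave and evolution equations

Claude

*Autonomous unpublished manuscript*

The Khare–Sukhatme superposition procedure is extended to periodic waves that are not elliptic functions. For generalized Kadomtsev–Petviashvili equations with a generic polynomial nonlinearity of any degree $n\ge4$, a necessary and sufficient condition for a start solution is derived, with arbitrary weights and shifts admitted. For quartic nonlinearities all superposition solutions are determined. They exist, with any number of terms, precisely when the nonlinearity has an inflection point. For $n\ge6$ almost every nonlinearity admits none. Superposing real envelopes gives nothing new for the cubic-quintic Schrödinger equation. In contrast, suitable cubic-quintic-septic equations admit unweighted sums of any number of periodic waves, and also infinite sums of solitary waves.

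**KEY WORDS:** Linear superposition; periodic wave; hyperelliptic integral.
**PACS:** 02.30.Jr; 02.30.Gp

## 1. Introduction

Khare and Sukhatme [1], and Cooper, Khare and Sukhatme [2], found that sums of equally spaced translates of Jacobian elliptic waves solve several nonlinear equations. Schürmann, Serov and Nickel [3] selected the solutions of $f'^2=R(f)$, $\deg R\le4$, that have the form required by this procedure. They obtained sums of two and three terms for the generalized modified Kadomtsev–Petviashvili equation (gmKPE). For the nonlinear cubic-quintic Schrödinger equation (NLCQSE) they obtained sums only when the quintic term is absent.

Such sums are Landen transforms of single elliptic waves [4, 5]. Their limiting form is the representation of a cnoidal wave as a sum of solitons [6]. Further combinations were given by Khare and Saxena [7]; in their models with higher powers it is a power of the field that is written as a sum of kinks. To our knowledge, all earlier superpositions of periodic waves of a second-order travelling-wave equation rest on elliptic start solutions. The aim of this paper is to find out what happens for $\deg R\ge5$.

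We consider
$$\psi_{xt}+(g(\psi))_{xx}+c\,\psi_{xxxx}-\sigma^2\psi_{yy}=0,\qquad c\ne0,\tag{1}$$
where $g$ is a real polynomial of degree $n$. The gmKPE corresponds to $g'=(a+b\psi^q)\psi^q$. Solutions independent of $y$ include those of the generalized Korteweg–de Vries equation, which is not integrable for $n\ge4$.

The symmetry reduction is the usual one. Fix $k$ and put $\psi=f(z)$, $z=x+ky+vt$. For bounded $f$, integration of (1) gives the *basic equation*
$$f'^2=R(f),\qquad R''(f)=-\frac2c\left(g'(f)+v-\sigma^2k^2\right).\tag{2}$$
Thus $\deg R=n+1$, and the coefficients of $f^2$, $f$ and $1$ in $R$ are free. A *wave* is a nonconstant real periodic solution of (2). Its range is an interval between two simple roots of $R$. Two waves with the same $R$ either are translates of each other or have disjoint ranges.

The superposition procedure is taken in a wide sense. Let $u$ be a wave of least period $T$, and let
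$$U(z)=C+\sum_{j=1}^p\beta_j\,u(z+s_j),\qquad p\ge2,\tag{3}$$
with real constants, $\beta_j\ne0$, and shifts $s_j$ distinct modulo $T$. We call $U$ a *superposition solution*, and $u$ a *start solution*, if $U$ is a wave of the same equation (1) and is not a translate of $u$. The speed and the integration constants of $U$ may differ from those of $u$.

Section 2 characterizes start solutions (Theorem 1). Section 3 finds all of them for $n=4$ (Theorem 2) and constructs sums with $C=0$, $\beta_j=1$ for $n=7$ (Theorem 3). Schrödinger equations are treated in Appendix A.

Several of our tools are known. The reduction of hyperelliptic to elliptic integrals is classical [8], and its relation to finitely many-valued solutions is discussed in [9]. Algebraic dependence of solutions of autonomous first-order equations was traced to coverings of curves in [10]; here the issue is which *linear* relations hold, and whether they hold among real bounded waves. Comparing Puiseux coefficients by residue classes is a standard device for inverse branches of polynomials [11]. L-shaped polygons are familiar from translation surfaces of genus two [12].

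## 2. Start solutions for superposition

Let $n\ge4$ and $m=n-1$. Put $d=m$ for odd $m$ and $d=m/2$ for even $m$, so that $d\ge2$. After a shift of $f$ that depends only on $g$,
$$R(f)=\rho f^{m+2}\Big(1+\sum_{j=2}^{m+2}r_jf^{-j}\Big).\tag{4}$$
Equation (1) fixes $\rho,r_2,\dots,r_{m-1}$. The coefficient $r_m$ determines the speed, and $r_{m+1},r_{m+2}$ are integration constants. We assume that $R$ has a simple root, as it does whenever it has a wave. In this section a *solution* is a nonconstant holomorphic solution of (2) near some complex point. It also satisfies $f''=R'(f)/2$.

We first describe the singularities. Put $X=1/f$ and
$$\Big(1+\sum_j r_jX^j\Big)^{-1/2}=\sum_{j\ge0}b_jX^j,\qquad \varphi(X)=\sum_{j\ge0}\frac{m\,b_j}{m+2j}X^j .$$
Integrating (2) near $f=\infty$ gives
$$\tau^m=\xi^2,\qquad \tau=X\varphi(X)^{2/m},\qquad \xi=\tfrac m2\sqrt\rho\,(z-z_*).$$
By Lagrange inversion,
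$$f=P(\tau)=\sum_{\nu\ge-1}a_\nu\tau^\nu,\qquad a_\nu=-\frac1\nu[X^{\nu+1}]\,\varphi^{-2\nu/m}\quad(\nu\ge1),\tag{5}$$
with $a_{-1}=1$ and $a_0=0$. Here $[X^j]$ extracts a coefficient.

If one branch $\tau(z)$ is fixed, the solutions singular at $z_*$ are $P(\zeta\tau)$ with $\zeta^m=1$. A circuit around $z_*$ multiplies $\tau$ by $e^{4\pi i/m}$. It therefore permutes these solutions in *cycles* of length $d$, and $\tau^\nu$ is single-valued exactly when $d\mid\nu$.

Give $r_j$ the weight $j$. By (5), $a_\nu$ is a polynomial in the $r_j$, homogeneous of weight $\nu+1$. Expansion to second order gives, for $i\ne j$,
$$[r_j]\,a_{j-1}=-\frac1{m+2j},\qquad [r_ir_j]\,a_{i+j-1}=\frac12\left(\frac3{m+2i+2j}-\frac{m+2i+2j-2}{(m+2i)(m+2j)}\right).\tag{6}$$

We call $g$ **generic** if
$$a_1a_2\cdots a_{m-2}\ne0.\tag{7}$$
This condition involves only $g$, and by (6) it excludes a proper algebraic subset. For $n=4$ it reads $r_2\ne0$.

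We call $R$ *complete* if every residue class modulo $m$ whose members are not divisible by $d$ contains an index $\nu$ with $a_\nu\ne0$. If $g$ is generic, all its polynomials $R$ are complete.

**Lemma 1.** *There is $\delta>0$, depending only on $R$, with the following property. A solution given near $z_1$ either is holomorphic in the disc $|z-z_1|<\delta$, or is represented throughout that disc by (5), with one singular point $z_*$ in the disc.*

*Proof.* Choose $r$ so that (5) converges for $0<|z-z_*|<2r$. If $|f(z_1)|$ exceeds a suitable constant, then $f$ has the form (5) with $|z_*-z_1|<r$. Otherwise $f(z_1)$ and $f'(z_1)$ are bounded, and Cauchy's existence theorem for $f''=R'(f)/2$ gives a uniform radius $\delta\le r$. ∎

In particular, finitely many solutions can be continued together along an arbitrarily small deformation of any given path.

Suppose that a combination $\sum\beta_jf_j$ of distinct solutions has been continued to the vicinity of $z_*$. Let $\gamma_\zeta$ be the weight with which $P(\zeta\tau)$ occurs in it, with $\gamma_\zeta=0$ if it is absent. Then
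$$\sum_j\beta_jf_j=\sum_\nu\Gamma(\nu)a_\nu\tau^\nu+\text{(a function holomorphic at }z_*),\qquad \Gamma(\nu)=\sum_{\zeta^m=1}\gamma_\zeta\zeta^\nu.\tag{8}$$
The function $\Gamma$ has period $m$.

Two further notions describe the linear relations among solutions.

- A **reduction** of (2) is a rational function $w$ with $w(\infty)=\infty$ such that, for some polynomial $S$,
$$w'(f)^2R(f)=S(w(f)),\qquad \deg S\le4.\tag{9}$$
- A **cluster** is a set of distinct solutions $f_1,\dots,f_N$ such that $F(f,z)=\prod_j(f-f_j(z))$ has coefficients meromorphic in $\mathbb C$ and is irreducible over the field of such functions.

The polynomial $F$ is the minimal polynomial of each member of the cluster. Hence two clusters with a common member coincide.

**Lemma 2.** *(a) Let $w$ be a reduction of degree $N$ and $f_1$ a solution. Then the $N$ roots $f$ of $w(f)=w(f_1(z))$ are solutions, and their sum is constant.*

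*(b) Every cluster is the set of these roots for some reduction. In particular, it has constant sum and at least two members.*

*Proof.* (a) The function $W=w(f_1)$ satisfies $W'^2=S(W)$. Differentiating $w(f)=W$ and using (9) shows that every root is a solution.

Let $s$ be the order of the pole of $w$ at infinity. Comparing degrees in (9) gives
$$m=s(\deg S-2),\tag{10}$$
so $s\ge2$. Hence $w=A/B$ with $\deg A=N$ and $\deg B\le N-2$. The two leading coefficients of $A-WB$ do not depend on $W$, so the sum of the roots is constant.

(b) Let $Y$ be the curve $\eta^2=R(f)$ with the points above multiple roots removed. It is connected because $R$ has a simple root $e$. A path on $Y$ gives a continuation of a solution along the path $z=\int df/\eta$. After translating $z$, we may therefore assume that the even solution with $f(0)=e$ is a root of $F$.

Let $\Lambda$ be the group of periods of $df/\eta$ on $Y$. Uniqueness of the minimal polynomial gives
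$$F(f,-z)=F(f,z)=F(f,z+\omega)\qquad(\omega\in\Lambda).$$
Since $F$ has a nonconstant coefficient, $\Lambda$ is discrete. According as its rank is $2$, $1$ or $0$, let $W_0(z)$ be $\wp(z;\Lambda)$, $\cos(2\pi z/\omega_0)$ with $\Lambda=\omega_0\mathbb Z$, or $z^2$. In each case $W_0'^2$ is a polynomial in $W_0$ of degree at most three, and $W_0(z)$ determines $\pm z$ modulo $\Lambda$.

The function
$$w_0(f)=W_0\Big(\int_e^f\frac{df}{\eta}\Big)$$
is single-valued and meromorphic away from $\infty$ and the multiple roots of $R$. If $w_0(f)=W_0(z)$ and $z$ is not a pole of $F$, then $F(f,z)=0$. Thus $w_0$ takes all but countably many values at most $N$ times. By Picard's theorem it is rational, of degree at most $N$.

The even solution satisfies $w_0(f(z))=W_0(z)$. By irreducibility all $N$ roots of $F$ do so, and $\deg w_0=N$. A Möbius transformation of $w_0$ that sends $w_0(\infty)$ to $\infty$ gives the required reduction. ∎

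**Lemma 3.** *Let $R$ be complete, let $f_1,\dots,f_N$ be distinct solutions near $z_0$, and let $\beta_j\in\mathbb C\setminus\{0\}$. Then $\sum\beta_jf_j$ is constant if and only if $\{f_1,\dots,f_N\}$ is a union of clusters on each of which the weight $\beta_j$ is constant.*

*Proof.* Sufficiency follows from Lemma 2. Suppose that the sum is constant. At any singular point, (8) gives $\Gamma(\nu)a_\nu=0$ for $d\nmid\nu$. Completeness gives $\Gamma(\nu)=0$ for all such $\nu$. By Fourier inversion on the $m$-th roots of unity,
$$\gamma_\zeta\ \text{ is constant on each cycle.}\tag{11}$$

For each weight $\beta$ put $F_\beta=\prod_{\beta_j=\beta}(f-f_j)$. Suppose that the solutions have been continued to a point $z_1$, and apply Lemma 1 there. By (11), the solutions of weight $\beta$ that are singular at a given point of the disc form whole cycles. The symmetric functions of a cycle are meromorphic in the disc. Hence $F_\beta$ is meromorphic in $|z-z_1|<\delta$.

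Suppose that the largest disc about $z_0$ in which all $F_\beta$ are meromorphic has finite radius. Within it the solutions can be continued to every point outside a discrete set. Taking such points $z_1$ near the boundary extends the $F_\beta$ to a larger disc, which is a contradiction. So the $F_\beta$ are meromorphic in $\mathbb C$, and their irreducible factors give the clusters. ∎

To apply this to (3), we must compare the polynomial $R$ of $u$ with the polynomial $\tilde R$ of $U$.

**Lemma 4.** *Suppose that $u$ and $U$ in (3) are waves of (1). Then $\tilde r_m=r_m$. If $g$ is generic, or if $m$ is odd and $r_2=\dots=r_{m-1}=0$, then $\tilde R=R$.*

*Proof.* Continue $U$ to a singular point by following a path to infinity on its curve. Deform the path slightly so that the translates of $u$ can be continued with it. Choose the branch $\tau$ for which $U=\tilde P(\tau)$. Then (8) gives
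$$\tilde a_\nu=\Gamma(\nu)a_\nu\quad(d\nmid\nu),\qquad\text{and in particular }\ \Gamma(-1)=1.\tag{12}$$
Hence $\tilde a_{m-1}=a_{m-1}$, and (6) gives $\tilde r_m=r_m$.

Let $g$ be generic. Since $\tilde a_\nu=a_\nu\ne0$ for $1\le\nu\le m-2$, we obtain $\Gamma(\nu)=1$ and $\tilde a_\nu=a_\nu$ whenever $d\nmid\nu$. The polynomial $a_{m+1}$ does not contain $r_{m+1}$, because there is no variable of weight one. Therefore $\tilde r_{m+2}=r_{m+2}$. For $r_{m+1}$ there are two cases.

- If $m\ne4$, then $d\nmid m+2$. In $a_{m+2}$ the variable $r_{m+1}$ occurs only in $r_2r_{m+1}$. By (6) its coefficient is $2m/[(m+2)(m+4)(3m+2)]$, and $r_2\ne0$ by (7).
- If $m=4$, use $a_7$. There $r_5$ occurs only in $r_3r_5$, with coefficient $3/280$, and $r_3\ne0$ by (7).

In both cases $\tilde r_{m+1}=r_{m+1}$.

For the remaining assertion we use the following fact, valid for every $m$:
$$\text{each monomial } r_{m+1}^{\,i}r_{m+2}^{\,j}\text{ of weight }\nu+1\text{ has a nonzero coefficient in }a_\nu.\tag{13}$$
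To prove it, set $r_2=\dots=r_m=0$ and write $P=\tau^{-1}(1+Z)$ with $Z=\sum_{\nu\ge m}a_\nu\tau^{\nu+1}$. For $\nu>m+1$ the equation $f''=R'(f)/2$ gives
$$(\nu-m-1)(2\nu+m+2)\,a_\nu=(m+2)\,[\tau^{\nu+1}]\big((1+Z)^{m+1}-(m+1)Z\big).$$
By induction, $a_\nu$ is a polynomial in $a_m,a_{m+1}$ in which every monomial of weight $\nu+1$ has a positive coefficient. Indeed, no contribution is negative, and each such monomial already arises from $Z^2$. By (6), $a_m$ and $a_{m+1}$ are nonzero multiples of $r_{m+1}$ and $r_{m+2}$. This proves (13).

Now let $m$ be odd and $r_2=\dots=r_{m-1}=0$. By (12), $\tilde a_{sm-1}=a_{sm-1}$ for all $s\ge1$. The monomials in $r_{m+1},r_{m+2}$ of weight $sm$ with $1\le s\le m+2$ are
$$r_{m+1}^{\,m-2j}r_{m+2}^{\,j}\quad(0\le j<m/2,\ \ s=m+1-j),\qquad r_{m+2}^{\,m}\quad(s=m+2).$$
There is at most one for each $s$. Every other term of $a_{sm-1}$ is a power of $r_m$, possibly multiplied by one of these monomials of lower weight. By (13) and induction on $s$, each listed monomial has the same value for $R$ and $\tilde R$. This applies to $r_{m+1}^m$ and $r_{m+2}^m$. Since the coefficients are real and $m$ is odd, $\tilde R=R$. ∎

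These lemmas give the general result.

**Theorem 1.** *Let $n\ge4$.*

*(a) Every superposition solution has the speed of its start solution.*

*(b) If $g$ is generic, every superposition solution satisfies the basic equation of its start solution and has the form*
$$U(z)=C-\sum_{j=0}^{p-1}u\Big(z+s+\frac{jT}p\Big).\tag{14}$$

*(c) If $g$ is generic, a wave $u$ is a start solution with $p$ terms if and only if its basic equation has a reduction $w$ of degree $p+1$ such that $w(u(z))$ has period $T/p$. This condition is sufficient for every $g$.*

*(d) If $g$ is a multiple of $(\psi-\psi_0)^n$ plus an affine function, with $n$ even, there is no superposition solution.*

*(e) For $n\ge6$, the polynomials $g$ of degree $n$ that admit a superposition solution form a set of Lebesgue measure zero.*

*Proof.* Part (a) is contained in Lemma 4.

(b) Write $u_j=u(z+s_j)$. By Lemmas 3 and 4, $\{U,u_1,\dots,u_p\}$ is a union of clusters. The cluster $K$ of $U$ contains some $u_i$.

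Translating $K$ by $s_j-s_i$ gives the cluster of $u_j$, which therefore contains a translate of $U$. None of $u_1,\dots,u_p$ is such a translate, so this cluster contains $U$ and equals $K$. Thus there is only one cluster, and Lemma 3 gives $\beta_j=-1$. The set of shifts modulo $T$ is invariant under all its differences. It is therefore a coset of the subgroup of order $p$ in $\mathbb R/T\mathbb Z$.

(c) Necessity follows from Lemma 2(b) applied to $K$. Conversely, given $w$, the $p$ translates $u(z+jT/p)$ are distinct roots of $w(f)=w(u(z))$. By Lemma 2(a), the remaining root is a solution $U$ of the form (14), with a constant $C$ that might be complex.

Since $U'$ is real, the polynomial $f\mapsto R(C-f)$ is real on an interval. Its second coefficient then shows that $C$ is real. So $U$ is a wave. It has period $T/p$, and hence is not a translate of $u$.

(d) By Lemma 4, $u$ and $U$ would have the same $R$ and disjoint ranges. This requires four distinct real roots of $R$. But $R''$ has only one real zero.

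(e) By (c), it suffices to bound the dimension of the set of complex polynomials $R$ that have a reduction of a fixed degree $N$. The triples $(w,S,R)$ satisfying (9) form a constructible set.

The critical values of $w$ lie among $\infty$ and the roots of $S$. There are only finitely many coverings of the sphere of degree $N$ with prescribed branch points. Hence $S$ determines $w$, and with it $R$, up to finitely many choices and an affine change of $f$. The fibres over $S$ thus have dimension at most two. The fibres over $R$ have dimension at least two, because an affine function of a reduction is again a reduction.

The dimension of the set of these $R$ is therefore at most the number of coefficients of $S$. By (10), this is at most $4$ for even $n$ and at most $5$ for odd $n$. For $n\ge6$ this is less than $n-1$, the number of coefficients of $R$ prescribed by $g$. So the exceptional $g$ lie in countably many proper algebraic subsets. ∎

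## 3. Superposition solutions of the generalized Kadomtsev–Petviashvili equation

We now construct start solutions. For $0<l<L$ and $h,h'>0$, consider the L-shaped hexagon with vertices
$$0,\quad L,\quad L+ih,\quad l+ih,\quad l+i(h+h'),\quad i(h+h').$$
Let $\Phi$ map it conformally onto the upper half-plane, sending the re-entrant corner $l+ih$ to $\infty$. The Schwarz–Christoffel formula gives
$$\Phi'^2=R(\Phi),\qquad R(f)=\rho\prod_{j=1}^5(f-e_j),\qquad\rho>0.\tag{15}$$
Here $e_1<\dots<e_5$ are the images of $l+i(h+h')$, $i(h+h')$, $0$, $L$ and $L+ih$, in this order.

Conversely, every quintic with $\rho>0$ and five distinct real roots arises in this way. Indeed, $\int df/\sqrt R$ maps the extended real axis onto a closed right-angled polygon with five left turns and one right turn, and such a polygon is L-shaped.

By reflection in the sides, the functions
$$u(z)=\Phi(z),\qquad V(z)=\Phi\big(z+i(h+h')\big)\tag{16}$$
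extend to even waves with the following properties.

- The wave $u$ has range $[e_3,e_4]$ and least period $2L$. It is holomorphic for $|\mathrm{Im}\,z|<h$. Its singular points on $\mathrm{Im}\,z=h$ are $\pm l+ih$ modulo $2L$.
- The wave $V$ has range $[e_1,e_2]$ and least period $2l$. It is holomorphic for $|\mathrm{Im}\,z|<h'$. Its singular points on $\mathrm{Im}\,z=h'$ are $l+ih'$ modulo $2l$.

At a singular point $z_*$, both are $O(|z-z_*|^{-2/3})$. Up to translation, they are the only waves of (15).

We also allow $L=\infty$. Then $e_4=e_5$, and $u$ is a solitary wave. It tends to $e_4$ exponentially as $\mathrm{Re}\,z\to\pm\infty$, uniformly in $|\mathrm{Im}\,z|\le h$.

**Lemma 5.** *Let $h'=h$ and $L=pl$ with $p\in\{2,3,\dots,\infty\}$. Then, for real $z$,*
$$V(z)+\sum_j\big(u(z+2jl)-e_5\big)=\mathrm{const},\tag{17}$$
$$\sqrt{e_5-V(z)}=\sum_j\sqrt{e_5-u(z+2jl)}.\tag{18}$$
*The sums run over $0\le j<p$, or over $j\in\mathbb Z$ if $p=\infty$.*

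*Proof.* Let $z=s+ih$ with $0\le s<l$. For $j\ne0$, the point $z+2jl$ lies on the side from $l+ih$ to $L+ih$, or on a mirror image of that side. Also $V(z)=\overline{V(s-ih)}=\overline{\Phi(s+ih)}$. Therefore
$$u(z+2jl)\in[e_5,\infty)\quad(j\ne0),\qquad V(z)=\overline{u(z)}.\tag{19}$$

The left side of (17) is holomorphic in $|\mathrm{Im}\,z|<h$, even, $2l$-periodic, and real on the real axis. By (19) and these symmetries, it is also real on $\mathrm{Im}\,z=\pm h$, apart from the singular points. Reflection extends it to a doubly periodic function. Its isolated singularities are $O(|z-z_*|^{-2/3})$ and hence removable. By Liouville's theorem it is constant.

In the open strip neither $u$ nor $V$ takes a value in $[e_5,\infty)$, so the principal square roots in (18) are holomorphic there. The difference of the two sides of (18) is even, $2l$-periodic, and real on the real axis. By (19), it is purely imaginary on $\mathrm{Im}\,z=\pm h$. The same reflection argument shows that it is constant. A constant that is both real and imaginary is zero. ∎

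For quartic nonlinearities, identity (17) accounts for every superposition solution.

**Theorem 2.** *Let $n=4$. Equation (1) has a superposition solution if and only if $g''$ changes sign. In that case, for each $p\ge2$, the start solutions with $p$ terms form, up to translation, exactly one family, parametrized by $h/l\in(0,\infty)$. Up to a common change of sign, the start solution and the superposition solution are the waves $u$ and $V$ of (16) with $h'=h$ and $L=pl$, and*
$$V(z)=C-\sum_{j=0}^{p-1}u(z+2jl).$$
*Every such equation also has a one-parameter family of solitary waves for which (17) holds with $p=\infty$.*

*Proof.* In the normalization (4), $R'''=\rho(60f^2+6r_2)$. So $g''$ changes sign exactly when $r_2<0$.

*Existence.* Fix $p$ and $h/l$, and normalize $\Phi$ by $\sum e_j=0$. Its polynomial has $\rho^0>0$ and $r_2^0=-\frac12\sum e_j^2<0$. For real $\lambda\ne0$ and $\mu>0$, the function $\lambda\Phi(\mu z)$ has
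$$\rho=\rho^0\mu^2\lambda^{-3},\qquad r_2=\lambda^2r_2^0.$$
Any prescribed $\rho\ne0$ and $r_2<0$ are attained by exactly one pair $(\lambda,\mu)$. The lower coefficients of $R$ are free, so Lemma 5 gives the stated solutions of the given equation. The ratio $h/l$ is determined by $p$, the period of $u$ and its strip of holomorphy. Different ratios therefore give different waves.

*Necessity.* Let $U$ be a superposition solution. By Theorem 1(d), $r_2\ne0$, so Theorem 1(b) applies. The two waves have the same $R$ and disjoint ranges. Hence $R$ has four simple real roots, and therefore five. This gives $r_2<0$.

After a change of sign, $R$ has the form (15). Since $U$ has period $T/p$, the start solution is the wave with the longer period $T=2L$, and $U$ is a translate of $V$. In particular $T/p$ is a multiple of $2l$. Translation by $2l$ fixes $U$ and hence its cluster, so $2l$ is also a multiple of $T/p$. Thus $L=pl$.

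By (14), $U$ is holomorphic for $|\mathrm{Im}\,z|<h$, so $h'\ge h$. Take a point of $\mathrm{Im}\,z=h$ at which one of the translates of $u$ is singular. By (11), three members of the cluster are singular there. At most two of them are translates of $u$. So $U$ is singular there, and $h'=h$. ∎

Theorem 1(b) shows that the weights $+1$ of the original procedure require a non-generic nonlinearity. Identity (18) supplies such nonlinearities for every $p$.

**Theorem 3.** *For every $p\ge2$ and every value of $h/l$, there is an odd polynomial $g$ of degree seven with a positive wave $\chi$, of least period $T$, such that*
$$\sum_{j=0}^{p-1}\chi\Big(z+\frac{jT}p\Big)$$
*is a wave of the same equation (1) with the same speed. There are also odd polynomials $g$ of degree seven with a positive solitary wave $\chi$, vanishing at infinity, such that $\sum_{j\in\mathbb Z}\chi(z+2jl)$ is a wave for some $l>0$.*

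*Proof.* Put $\chi=\sqrt{e_5-u}$. By (15), both $\chi$ and $\sqrt{e_5-V}$ satisfy
$$f'^2=-\frac\rho4\prod_{j=1}^4\big(f^2-(e_5-e_j)\big).\tag{20}$$
The right side is even and of degree eight, so (20) is a basic equation for an odd $g$ of degree seven. Now apply (18). ∎

The start solutions in Theorems 2 and 3 have branch points in the complex plane, so they are not elliptic functions.

For $p=2$ there are elementary examples in every degree. Let $N\ge3$ and $-1<E<1$. Let $\theta(z)$ be the oscillation about zero, of period $T$, of the pendulum $\theta'^2=\cos N\theta-E$. The functions $u_j=\cos(\theta+2\pi j/N)$ satisfy
$$f'^2=(1-f^2)\big(T_N(f)-E\big),\tag{21}$$
where $T_N$ is the Chebyshev polynomial. Since $\theta(z+T/2)=-\theta(z)$,
$$u_1(z)+u_1(z+T/2)=2\cos(2\pi/N)\,u_0(z).\tag{22}$$
The least periods of $u_1$ and $u_0$ are $T$ and $T/2$. So (22) gives a superposition solution in degree $n=N+1$ whenever $N\ne4$. The case $N=3$ corresponds to Hermite's cubic reduction [8] and illustrates Theorem 2. The case $N=6$ has weights $+1$.

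For the missing degree $n=5$, take $D>0$ and $4B^3>27D^2$, and put
$$R=-(f^3-Bf+D)(f^3+4D),\qquad w=f^2+\frac Df .\tag{23}$$
This is a cubic reduction of Goursat's type [8]. The identity $4w^3-27D^2=(2f^3-D)^2(f^3+4D)/f^3$ gives
$$w'^2R=(B-w)(4w^3-27D^2).$$
Let $u$ be the wave between the two positive roots of $R$. At both of its turning points, $W=w(u)$ has the data $W=B$, $W'=0$. Hence $W$ has period $T/2$, and Theorem 1(c) shows that $u$ is a start solution.

In this example $r_2=-B$ and $r_3=5D$. Shifting $f$ and rescaling $z$ therefore gives a nonempty *open* set of quintic nonlinearities with superposition solutions. The bound $n\ge6$ in Theorem 1(e) is thus sharp.

## 4. Summary and concluding remarks

Linear superposition of periodic waves requires neither elliptic start solutions nor an integrable nonlinearity. Its mechanism changes at $n=4$. In the elliptic case the cross terms are absorbed by a new speed. For $n\ge4$ the speed cannot change, and for generic $g$ the superposition formula is Vieta's formula for the roots of $w(f)=W(z)$. As in the elliptic case [4, 5], the sum belongs to the family of travelling waves defined by (2); what is new is the exact linear relation between members of that family. Table I lists the results.

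**Table I.** Existence (+) and nonexistence (−) of superposition solutions.

| Equation or nonlinearity | Superposition | Reference |
|---|---|---|
| $n=2,3$ | + (elliptic) | [1–3] |
| $n=4$, $g''$ changes sign | + for every $p$; all determined | Theorem 2 |
| $n=4$, otherwise | − | Theorem 2 |
| $n=5$ | + on a nonempty open set | Eq. (23) |
| $n\ge6$ | − for almost all $g$; + for some $g$ | Theorem 1(e), Eq. (22) |
| $\psi^n$, $n\ge4$ even | − | Theorem 1(d) |
| NLCQSE with quintic term, real envelopes | − apart from sign changes | Appendix A |
| Cubic-quintic-septic Schrödinger equation | + for every $p$, with suitable coefficients | Appendix A |

Theorem 1(d) settles the gmKPE for $b=0$ with odd $q\ge3$, and for $a=0$ with odd $2q\ge3$. The other polynomial cases of the gmKPE with $n\ge5$ are non-generic. For them we have shown that the speed cannot change and that the condition in Theorem 1(c) is sufficient. Their full classification remains open.

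## Appendix A. Superposition solutions of nonlinear Schrödinger equations

Consider
$$i\psi_t+\psi_{xx}-\big(q_1|\psi|^2+q_2|\psi|^4+q_3|\psi|^6\big)\psi=0.\tag{24}$$
As in the superposition formulas of [3], take $\psi=f(z)\exp[i(\lambda t+vz/2)]$ with $z=x-vt$ and a real envelope $f$. Then
$$f''=(\lambda-v^2/4)f+q_1f^3+q_2f^5+q_3f^7.\tag{25}$$

Equation (20) is a first integral of an equation of this form. Theorem 3 therefore gives unweighted sums of any number of periodic envelopes, and infinite sums of bright solitary waves, for suitable $q_1,q_2,q_3$. For example, (22) with $N=6$ gives $u_0(z)=u_1(z)+u_1(z+T/2)$ for
$$(q_1,q_2,q_3)=(-132,\,240,\,-128),\qquad \lambda-v^2/4=19+E,\qquad -1<E<1.$$

Seven is the lowest degree above three for which this happens.

**Theorem 4.** *Let $q_3=0$ and $q_2\ne0$. Suppose that $u$ and the sum $U$ in (3) are nonconstant real periodic solutions of (25), possibly with different $\lambda$ and $v$. Then $U=\pm u(z+s_j)$ for some $j$.*

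*Proof.* Here $m=4$ and $d=2$, and $r_3=r_5=0$ for both waves. Relation (12) holds, and $\tilde r_4=r_4$.

If $q_1\ne0$, then $\tilde a_1=a_1\ne0$. So $R$ is complete and $\Gamma(1)=1$. It follows that $\tilde a_5=a_5$, and hence $\tilde R=R$.

If $q_1=0$, then $r_6\ne0$, because $\rho f^2(f^4+r_4)$ has no wave. So $a_5=-r_6/16\ne0$, and $R$ is again complete. The coefficient $a_{11}$ is a combination of $r_4^3$ and $r_6^2$, and the second term is present by (13). From $\tilde a_{11}=a_{11}$ we obtain $\tilde r_6=\pm r_6$.

In either case one of the functions $U$, $iU$ solves $f'^2=R(f)$. Call it $\hat U$.

The square of any solution of this equation satisfies a basic equation of degree four and is therefore meromorphic. So every cluster has the form $\{f,-f\}$. If $\hat U$ is not one of the translates $u(z+s_j)$, Lemma 3 shows that $-\hat U$ is one of them. In both cases $\hat U$ is real. Hence $\hat U=U$, and the assertion follows. ∎
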